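# Steady vortex metrics from a virial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every compact Riemann surface carries a conformal metric with constant Robin function, called a steady vortex metric. Earlier proofs in higher genus rest on a fine analysis of bubbles for the critical mean field equation. We replace that analysis by one integration by parts and Fatou's lemma. We also give a short proof of the narrow escape asymptotics that characterize uniform drainage metrics in dimensions 2, 3 and 4.

## 1. Results and previous work

All manifolds are smooth, closed and connected. On a Riemannian manifold of volume $V$, with distance $d$, the Green function is defined by
$$-\Delta_xG(x,y)=\delta_y-1/V,\qquad \int G(\cdot,y)=0 .$$
It is symmetric, integrable, and smooth off the diagonal. On a surface, the *Robin function* is
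$$R(y)=\lim_{x\to y}\Big[G(x,y)+\frac1{2\pi}\log d(x,y)\Big].$$
A *steady vortex metric* is a metric for which $R$ is constant.

The following is the first main result of Grotta-Ragazzo [GR, Theorem 2.1]. It goes back to Okikiolu [O1, O2].

**Theorem A.** *Every compact Riemann surface has a smooth steady vortex metric compatible with its conformal structure. Some have two non-isometric such metrics of the same area.*

The other main result of [GR], its Theorem 4.1, concerns narrow escape times. It is stated and proved as Theorem B in Section 6, which is independent of Sections 2–5.

**Previous proofs.** Both [O2] and [GR] reduce Theorem A to the theorem of Ding, Jost, Li and Wang [DJLW] on the equation $\Delta u=8\pi-8\pi he^u$. That theorem contains the difficulty. Its proof has four parts:

1. Subcritical functionals are minimized using a Moser–Trudinger inequality.
2. A blowing-up sequence is rescaled, and its limit is identified by the classification of entire solutions of Liouville's equation.
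3. An energy estimate on the neck region gives an exact lower bound for the functional.
4. That bound is contradicted by glued test functions, expanded to order $\varepsilon\log\varepsilon$.

Extensions such as [YZ] follow the same scheme. Another route is through the sharp bubbling estimates of Chen and Lin [CL], which give a priori bounds at the critical parameter. I know of no earlier proof in genus at least two that avoids the asymptotic analysis of bubbles.

**What is new.** The statements are known, and the contribution is the proofs. Our proof of Theorem A uses none of the four parts above, nor [CL], nor uniformization. Beyond calculus, measure theory and linear elliptic regularity, it needs only Schaefer's fixed point theorem [GT, Theorem 11.3]:

> A continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $u=tTu$, $0\le t\le1$, form a bounded set.

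The new ingredient is Lemma 3. It provides a vector field, locally $(z-bz^3)\partial_z$, whose virial kernel is at least $a|z-w|^2$ with $a>0$. This bounds the second moment of any concentrating sequence of solutions. Such a sequence has a $|z|^{-4}$ tail, whose second moment is infinite, so concentration is impossible.

Okikiolu also proves that the metric can be chosen to minimize her $\Delta$-mass, and that the minimum is negative in positive genus. This is not part of the theorem in [GR] and is not reproved here.

**Borrowed ideas.** Lemma 1 is the known conformal change formula (see [St, O2]). Lemma 2 is a form of the classical positivity of the Bergman kernel [SS]. Step 1 of Section 4 is the argument of Brezis and Merle [BM]. Symmetrizing the Green function to determine the mass of an atom is a method of Senba and Suzuki [SeS]. The role of an infinite second moment at critical mass is familiar from the planar Keller–Segel equation [BCM]. Everything we need from these sources is proved below.

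## 2. A fixed point problem

Let $S$ be a compact Riemann surface. Fix a compatible metric $g$ of area one, with area measure $dA$. In a holomorphic chart, let $z,w$ be the coordinates of $x,y$, and write
$$g=e^{\phi}|dz|^2,\qquad G=-\frac1{2\pi}\log|z-w|+f(z,w).$$
With Euclidean Laplacians, $(\Delta_z+\Delta_w)f=e^{\phi(z)}+e^{\phi(w)}$ as distributions. So $f$ is jointly smooth, and $R=f(z,z)+\phi(z)/4\pi$.

Define the symmetric kernel
$$W(x,y)=8\pi G(x,y)-4\pi R(x)-4\pi R(y).$$
In the chart,
$$
\begin{aligned}
W&=-4\log|z-w|-\phi(z)-\phi(w)+H(z,w),\\
H(z,w)&=8\pi f(z,w)-4\pi f(z,z)-4\pi f(w,w).
\end{aligned}\tag{1}
$$
In particular, off the diagonal of $S\times S$,
$$|W+4\log d|\le C,\qquad |\nabla W|\le C/d. \tag{2}$$

For $u\in C(S)$ put
$$Z_u=\int_Se^u\,dA,\qquad d\mu_u=\frac{e^u\,dA}{Z_u},\qquad Tu(x)=\int_SW(x,y)\,d\mu_u(y).$$
By (2), $T:C(S)\to C(S)$ is continuous and maps bounded sets to bounded subsets of $C^1(S)$. Hence $T$ is compact. Moreover,
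$$\Delta Tu=8\pi(1-e^u/Z_u)-4\pi\Delta R \tag{3}$$
weakly, so fixed points of $T$ are smooth.

**Lemma 1.** *For smooth $u$, the Robin function $\tilde R$ of the metric $e^ug/Z_u$ satisfies $4\pi\tilde R=u-Tu+\mathrm{const}$.*

*Proof.* Let $\psi(x)=\int G(x,y)\,d\mu_u(y)$. The Green function of the new metric is
$$G(x,y)-\psi(x)-\psi(y)+\int\psi\,d\mu_u,$$
since this has the required Laplacian and has $\mu_u$-mean zero. Infinitesimal lengths are multiplied by $(e^u/Z_u)^{1/2}$. Therefore $4\pi\tilde R=4\pi R-8\pi\psi+u+\mathrm{const}$, while $Tu=8\pi\psi-4\pi R+\mathrm{const}$. ∎

So it suffices to find a fixed point of $T$. The round metric on the Riemann sphere has constant $R$ by symmetry. **In Sections 3 and 4 we assume that $S$ is not biholomorphic to the Riemann sphere.**

## 3. The virial identity and its sign

Let $X$ be a smooth real vector field on $S$. Write $X_x$ and $X_y$ for its action on the first and second variable. For $0\le t\le 1$ and $x\neq y$ define
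$$Q_t(x,y)=\operatorname{div}X(x)+\operatorname{div}X(y)+t\,(X_x+X_y)W(x,y).$$
If $X=\xi\partial_z+\bar\xi\partial_{\bar z}$ in a chart, then
$$(X_x+X_y)\log|z-w|=\operatorname{Re}\frac{\xi(z)-\xi(w)}{z-w}. \tag{4}$$
By (1) and (4), $Q_t$ is bounded, uniformly in $t$.

Suppose that $u=tTu$. The identity $\int\operatorname{div}(e^uX)\,dA=0$ reads
$$\int\operatorname{div}X\,d\mu_u+t\iint X_xW\,d\mu_u\,d\mu_u=0 .$$
Adding the same equation with $x$ and $y$ exchanged gives the *virial identity*
$$\iint Q_t\,d\mu_u\,d\mu_u=0. \tag{5}$$

We now choose $X$. Fix $p\in S$ and a chart centred at $p$. A smooth symmetric function of $(z,w)$ is even in $z-w$ when $z+w$ is fixed. If it also vanishes on the diagonal, Taylor's formula shows that it equals
$$(\text{a quadratic form in }z-w)+O\big((|z|+|w|)\,|z-w|^2\big). \tag{6}$$
This applies to $H$. Write its quadratic form as
$$a|z-w|^2+\operatorname{Re}\big(b(z-w)^2\big),\qquad a\in\mathbb R,\quad b\in\mathbb C .$$
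Applying $\partial_z\partial_{\bar w}$ to $H$ gives $a=-8\pi f_{z\bar w}(0,0)$.

**Lemma 2.** $a>0$.

*Proof.* Let $F(x)=\partial_{\bar w}G(x,w)|_{w=0}$. Since $\Delta_xG=1$ off the diagonal, $F$ is harmonic on $S\setminus\{p\}$. Near $p$,
$$F=\frac1{4\pi\bar z}+f_{\bar w}(z,0).$$
Thus $\omega=\partial F$ extends to a holomorphic one-form on $S$, with value $-\frac a{8\pi}\,dz$ at $p$. Away from $p$ we have $d(F\bar\omega)=\omega\wedge\bar\omega$. Stokes' theorem gives
$$i\int_S\omega\wedge\bar\omega=-i\lim_{r\to0}\oint_{|z|=r}F\bar\omega=-i\cdot\frac1{4\pi}\Big(-\frac a{8\pi}\Big)(-2\pi i)=\frac a{16\pi}.$$
So $a>0$ unless $\omega\equiv0$. In that case $\bar F$ would be a meromorphic function with exactly one pole, a simple one. It would then be a biholomorphism onto the Riemann sphere, which we have excluded. ∎

**Lemma 3.** *There are a smooth vector field $X$, supported in any prescribed neighbourhood of $p$, and an open coordinate disc $D$ centred at $p$, such that:*

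1. *$X(p)=0$ and $\operatorname{div}X(p)=2$;*
2. *$Q_t$ extends smoothly to $D\times D$, with $Q_t(p,p)=4(1-t)$;*
3. *$Q_t\ge a|z-w|^2$ on $D\times D$ for all $t\in[0,1]$.*

*Proof.* Take $\xi(z)=z-bz^3$ near $p$, and cut it off. Near $p$ we have $\operatorname{div}X=2\operatorname{Re}\xi'+X\phi$, which gives the first claim. By (1) and (4), the terms containing $\phi$ cancel in $Q_1$, leaving
$$
\begin{aligned}
Q_1&=2\operatorname{Re}\Big[\xi'(z)+\xi'(w)-2\,\frac{\xi(z)-\xi(w)}{z-w}\Big]+(X_x+X_y)H\\
&=-2\operatorname{Re}\big(b(z-w)^2\big)+(X_x+X_y)H .
\end{aligned}
$$
The function $(X_x+X_y)H$ is smooth, symmetric and zero on the diagonal, so (6) applies to it. The linear part of $X_x+X_y$ is the Euler field, so its quadratic form is twice that of $H$. The terms containing $b$ therefore cancel:
$$Q_1=2a|z-w|^2+O\big((|z|+|w|)\,|z-w|^2\big).$$
Also $Q_0$ is smooth and $Q_0(p,p)=4$. Since $a>0$, both $Q_0$ and $Q_1$ are at least $a|z-w|^2$ on $D\times D$ when $D$ is small. The remaining claims follow from $Q_t=(1-t)Q_0+tQ_1$. ∎

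## 4. The a priori bound

**Proposition 4.** *The solutions of $u=tTu$, $0\le t\le1$, are bounded in $C(S)$.*

*Proof.* Suppose that $u_k=t_kTu_k$ and $\|u_k\|_\infty\to\infty$. Write $Z_k=Z_{u_k}$ and $\mu_k=\mu_{u_k}$. After passing to a subsequence, $t_k\to t$ and $\mu_k$ converges weakly to a probability measure $\mu$. Call a point $p$ *heavy* if $t\,\mu(\{p\})\ge\frac12$. There are at most two heavy points.

**Step 1. Near a point that is not heavy, $e^{u_k}$ is bounded in $L^s$ for some $s>1$.**

Choose a closed ball $B$ about the point, of diameter at most one, with $4t\mu(B)<2$. Since $\limsup\mu_k(B)\le\mu(B)$, there are $s>1$ and $0<\alpha<2$ with $4st_k\mu_k(B)\le\alpha$ for large $k$. For $x$ in the concentric ball of half the radius, (2) and Jensen's inequality give
$$e^{su_k(x)}\le C\exp\Big(\int_B\log d(x,y)^{-\alpha}\,\frac{d\mu_k(y)}{\mu_k(B)}\Big)\le C\int_B d(x,y)^{-\alpha}\,\frac{d\mu_k(y)}{\mu_k(B)} .$$
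The integral in $x$ of the right side is bounded, because $\alpha<2$.

**Step 2. The measure $\mu$ is supported on the heavy points.**

Suppose first that there is no heavy point. By Step 1, $e^{u_k}$ is bounded in $L^s(S)$ for some $s>1$. Since $W$ is bounded below, $Z_k\ge c>0$. Hölder's inequality and (2) then bound $u_k=t_kTu_k$ uniformly, contrary to assumption.

So there is a heavy point $p$. Put $m=\mu(\{p\})$. The function $y\mapsto-\log d(x,y)$ is lower semicontinuous and bounded below. Hence (2) and weak convergence give
$$\liminf_{k\to\infty}e^{u_k(x)}\ge c\,d(x,p)^{-4tm},\qquad c>0. \tag{7}$$
Since $4tm\ge2$, Fatou's lemma yields $Z_k\to\infty$. By Step 1, each point that is not heavy has an open neighbourhood $U$ with
$$\mu(U)\le\liminf_{k\to\infty} Z_k^{-1}\int_Ue^{u_k}\,dA=0 .$$

**Step 3. We have $t=1$ and $\mu=\delta_p$.**

By Step 2, $\mu=m\delta_p+(1-m)\delta_{p'}$ for some $p'\ne p$. Take $X$ and $D$ from Lemma 3, with $X=0$ near $p'$. The bounded kernel $Q_t$ extends continuously to the four points of $\{p,p'\}^2$, with values
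$$Q_t(p,p)=4(1-t),\qquad Q_t(p,p')=Q_t(p',p)=2,\qquad Q_t(p',p')=0 .$$
Also $Q_{t_k}\to Q_t$ uniformly. We may therefore pass to the limit in (5):
$$0=4(1-t)m^2+4m(1-m)=4m(1-tm).$$
Hence $t=m=1$.

**Step 4. The second moment.**

By (5), Lemma 3 and the uniform boundedness of $Q_{t_k}$,
$$a\iint_{D\times D}|z-w|^2\,d\mu_k\,d\mu_k\le C\,\mu_k(S\setminus D).$$
Multiply by $Z_k$. The compact set $S\setminus D$ contains no heavy point, so Step 1 gives
$$a\int_D\Big(\int_D|z-w|^2\,d\mu_k(w)\Big)e^{u_k(z)}\,dA(z)\le C\int_{S\setminus D}e^{u_k}\,dA\le C'.$$
The inner integral tends to $|z|^2$, since $\mu_k\to\delta_p$. By (7), $\liminf e^{u_k(z)}\ge c|z|^{-4}$. Fatou's lemma now gives
$$\int_D|z|^{-2}\,dA<\infty,$$
which is false. ∎

## 5. Proof of Theorem A

*Existence.* On the Riemann sphere take the round metric. On any other surface, Proposition 4 and Schaefer's theorem give a fixed point $u=Tu$. It is smooth by (3), and $e^ug/Z_u$ is a steady vortex metric by Lemma 1.

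*Non-uniqueness.* We use Okikiolu's example [O1]. The equation
$$u''=8\pi(1-e^u)$$
describes motion in the potential $8\pi(e^u-u)$. This potential is strictly convex and tends to $+\infty$ at both ends, so every solution is periodic. Take a nonconstant solution, of period $L$. Regard it as a function of the first coordinate on the torus $\mathbb R^2/(L\mathbb Z\times L^{-1}\mathbb Z)$, with its flat metric $g$ of area one.

The Robin function of $g$ is constant by translation invariance. Integrating the differential equation gives $Z_u=1$, so (3) gives $\Delta(u-Tu)=0$. By Lemma 1, $e^ug$ is a second steady vortex metric of area one. Its curvature $-\frac12e^{-u}u''$ is not identically zero, so it is not isometric to $g$. ∎

*Remark.* The map $T$ is unchanged when a constant is added to $u$. So by Lemma 1 every compatible steady vortex metric of area one comes from a fixed point. In positive genus, Proposition 4 and (3) therefore also show that these metrics form a compact set in $C^\infty$.

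## 6. Narrow escape times

Let $M$ have dimension $n\in\{2,3,4\}$, volume $V$, scalar curvature $\mathrm{Sc}$ and heat kernel $K$. Following [GR], define
$$R(q)=\lim_{\tau\to0}\Big\{\int_\tau^\infty\Big(K(q,q,t)-\frac1V\Big)dt-A_n(\tau)\Big\}.$$
Here, with $\gamma$ Euler's constant and $\ell_\tau=\log4\tau-\gamma$,
$$A_2=-\frac{\ell_\tau}{4\pi},\qquad A_3=\frac{2\tau^{-1/2}}{(4\pi)^{3/2}},\qquad A_4=\frac1{16\pi^2}\Big(\frac1\tau-\frac{\mathrm{Sc}(q)}6\,\ell_\tau\Big).$$
For $n=2$ this agrees with the earlier definition, by (8) below.

Let $\nu>0$ and $M_\varepsilon=M\setminus B_\varepsilon(q)$. The *narrow escape time* $v_\varepsilon(\cdot,q)$ solves $\nu\Delta v_\varepsilon=-1$ in $M_\varepsilon$, with $v_\varepsilon=0$ on $\partial M_\varepsilon$. Let $\bar v_\varepsilon(q)$ be its mean over $M_\varepsilon$. Put
$$
c_n(r)=R(q)+\begin{cases}
-\dfrac{\log r}{2\pi},&n=2,\\[2mm]
\dfrac1{4\pi r},&n=3,\\[2mm]
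\dfrac1{4\pi^2r^2}-\dfrac{\mathrm{Sc}(q)}{48\pi^2}\log r+\dfrac{\mathrm{Sc}(q)}{192\pi^2},&n=4.
\end{cases}
$$

**Theorem B** ([GR, Theorem 4.1]). *As $\varepsilon\to0$,*
$$\bar v_\varepsilon(q)=\frac V\nu\,c_n(\varepsilon)+o(1),\qquad v_\varepsilon(p,q)=-\frac V\nu\,G(p,q)+\bar v_\varepsilon(q)+o(1),$$
*the second locally uniformly in $p\ne q$.*

This characterizes uniform drainage metrics, those for which $\bar v_\varepsilon(q)-\bar v_\varepsilon(q')\to0$ for all $q,q'$. For $n=2,3$ the condition is that $R$ is constant. For $n=4$ it is that both $R$ and $\mathrm{Sc}$ are constant.

The case $n=2$ is due to Doyle and Steiner [DS]. As in [GR], we expand $G$ and reduce to a harmonic function. The main work in [GR] is then to control a non-radial boundary term for $n=4$. It uses two applications of Green's identity, Schauder estimates at scale $\varepsilon$, and a differentiated parametrix. Step 2 below replaces all of these by differentiating one spherical mean.

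*Proof.* **Step 1. Expansion of $G$.** Use normal coordinates $x=r\theta$ at $q$, with $\theta\in\mathbb S^{n-1}$. The volume density is a smooth function
$$J=1-\tfrac16r^2\operatorname{Ric}_q(\theta,\theta)+O(r^3).$$
The standard heat kernel expansion [R, Chapter 3], which also underlies the definition of $R$, states that for small $r$ and $0<t<1$,
$$K(x,q,t)=(4\pi t)^{-n/2}e^{-r^2/4t}\big(J^{-1/2}+t\,U(x)\big)+O(t^{2-n/2}),$$
where $U=\mathrm{Sc}(q)/6+O(r)$. For $n\le3$ absorb the term $tU$ in the error. In all three dimensions the error is then $O(t^{-1/2})$.

For fixed $\tau$, the substitution $\sigma=r^2/4t$ gives, as $r\to0$,
$$
\int_0^\tau e^{-r^2/4t}\,t^{-j/2}\,dt=o(1)+\begin{cases}
-2\log r+\ell_\tau,&j=2,\\
2\sqrt\pi/r-2\tau^{-1/2},&j=3,\\
4/r^2-1/\tau,&j=4.
\end{cases}
$$
Split $G=\int_0^\infty(K-1/V)\,dt$ at $t=\tau$. The part over $(\tau,\infty)$ is continuous at $x=q$. In the part over $(0,\tau)$, the displayed terms depending on $\tau$ contribute $-A_n(\tau)+o(1)$, and the error and the term $-1/V$ contribute $O(\sqrt\tau)$. Letting $r\to0$ and then $\tau\to0$ gives, uniformly in $\theta$,
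$$G(r\theta,q)=c_n(r)+\beta(\theta)+o(1). \tag{8}$$
Here $\beta=0$ for $n\le3$, and for $n=4$
$$\beta(\theta)=\frac1{48\pi^2}\Big(\operatorname{Ric}_q(\theta,\theta)-\frac{\mathrm{Sc}(q)}4\Big).$$
In every case $\int_{\mathbb S^{n-1}}\beta\,d\theta=0$.

**Step 2. The harmonic remainder tends to zero.** The function
$$h_\varepsilon=\frac\nu V\,v_\varepsilon(\cdot,q)+G(\cdot,q)-c_n(\varepsilon) \tag{9}$$
is harmonic in $M_\varepsilon$, with boundary values $\beta+o(1)$. By the maximum principle, $|h_\varepsilon|\le C$ independently of $\varepsilon$. For small $r\ge\varepsilon$ put
$$m_\varepsilon(r)=\int_{\mathbb S^{n-1}}h_\varepsilon(r\theta)\,J(r\theta)\,d\theta .$$
The flux of $h_\varepsilon$ through $\partial B_r(q)$ is zero, because $h_\varepsilon$ is harmonic on $M_r$. That is, $\int(\partial_rh_\varepsilon)J\,d\theta=0$. Hence
$$|m_\varepsilon'(r)|=\Big|\int h_\varepsilon\,\partial_rJ\,d\theta\Big|\le Cr .$$
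Since $m_\varepsilon(\varepsilon)\to\int\beta\,d\theta=0$, it follows that
$$\limsup_{\varepsilon\to0}|m_\varepsilon(r)|\le Cr^2. \tag{10}$$

Along any sequence $\varepsilon\to0$, a subsequence of the $h_\varepsilon$ converges locally uniformly on $M\setminus\{q\}$ to a bounded harmonic function. Its singularity at $q$ is removable, so it is a constant $\kappa$. By (10), $|\kappa|\int J(r\theta)\,d\theta\le Cr^2$ for all small $r$, so $\kappa=0$. Thus $h_\varepsilon\to0$ locally uniformly on $M\setminus\{q\}$.

By bounded convergence, the mean of $h_\varepsilon$ over $M_\varepsilon$ tends to zero. So does the mean of $G(\cdot,q)$, which is integrable with integral zero over $M$. Averaging (9) gives the first formula of the theorem. Substituting that formula into (9) gives the second. ∎
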